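# Fate of the multi-critical point in a high partial wave Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prompted by experiments on high partial wave resonances, we examine the point at which the normal, atomic superfluid and molecular superfluid phases of a resonant Bose gas were predicted to meet. We include the coupled critical fluctuations of atoms and dimers, which the Nozières and Schmitt-Rink (NSR) approximation omits. For an $m=0$ $p$-wave resonance with weak background scattering between atoms, we show in three dimensions that this multi-critical point does not exist. When the dimer scattering lengths are comparable to the effective range, it is replaced by a tricritical point and a critical end point. We obtain their temperatures and the population jumps in closed form. In $4-\epsilon$ dimensions we derive the one-loop flow and prove that it runs away for all ratios of the couplings. For a $d$-wave resonance the outcome depends on $m$. The $m=0$ channel generically has no pure atomic superfluid, while the $|m|=2$ channel supports a stable tetracritical point.

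## I. Introduction

High partial wave resonances are now accessible in ultracold Bose gases. Broad $p$-wave resonances have been located in $^{85}$Rb–$^{87}$Rb [1], and degenerate $^{41}$K has been studied near a $d$-wave shape resonance [2]. A condensate of $g$-wave molecules [3] and a gas of heteronuclear $p$-wave molecules [4] have also been produced.

Yao, Qi and Zhang [5] treated the $m=0$ channel of $p$- and $d$-wave resonances in the NSR approximation. They located atomic condensation at $\mu=0$ and molecular condensation by the Thouless criterion, and predicted a multi-critical point where the two lines meet. Wang and Qi [6] extended the scheme to spectra, again neglecting background scattering. Earlier, Radzihovsky and Choi [7] had found a finite-momentum atomic-molecular superfluid near a $p$-wave resonance and discussed the associated transitions. Ground states for $p$, $d$ and $g$ waves were studied in Refs. [8, 9]. To our knowledge, the fluctuations at the point where atoms and dimers become critical together have not been analysed.

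Both criteria of Ref. [5] presuppose a continuous transition. We show that this fails near the $p$-wave multi-critical point in two controlled limits: near four dimensions for arbitrary coupling ratios, and in three dimensions for weak atomic background scattering. The reason is that an atomic condensate gives the dimers a direction-dependent gap, which no contact interaction can cancel. The general mechanism of a fluctuation-induced first-order transition is due to Larkin and Pikin [10] and to Halperin, Lubensky and Ma [11]. We also identify channels in which a multi-critical point does survive.

## II. The Model

We set $\hbar=k_B=1$. Two equally populated components of mass $M$ near an isolated $m=0$ $p$-wave resonance are described by

$$
\begin{aligned}
\hat H={}&\sum_{{\bf k},\sigma}\Big(\frac{k^2}{2M}-\mu\Big)\hat a^\dagger_{{\bf k}\sigma}\hat a_{{\bf k}\sigma}
+\sum_{\bf q}\Big(\frac{q^2}{4M}+E_b-2\mu\Big)\hat b^\dagger_{\bf q}\hat b_{\bf q}\\
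&+\frac{G}{\sqrt{\mathcal V}}\sum_{{\bf k},{\bf q}}\Big(k_z\,\hat b^\dagger_{\bf q}\hat a_{\frac{\bf q}{2}+{\bf k},1}\hat a_{\frac{\bf q}{2}-{\bf k},2}+{\rm h.c.}\Big)+\hat H_{\rm bg},
\end{aligned}\tag{1}
$$

where $\mathcal V$ is the volume. Matching to $k^3\cot\delta=-1/v_p-k^2/R$ fixes the renormalized parameters $G^2=12\pi R/M^2$ and $E_b=-R/Mv_p$.

The term $\hat H_{\rm bg}$ contains contact interactions with scattering lengths $a$ (like atoms), $a_{12}$ (unlike atoms), $a_{ad}$ (atom–dimer) and $a_{dd}$ (dimer–dimer). Without it, Eq. (1) is the model of Ref. [5]. As there, losses are neglected.

We write the total density as $n=k_n^3/3\pi^2$, define $E_n=k_n^2/2M$, and take $R$ and all scattering lengths small compared with $1/k_n$. At zeroth order, atoms and dimers are both critical at $E_b=\mu=0$. There

$$
n=n_c(T)\equiv2(1+2\sqrt2)\,\zeta(3/2)\Big(\frac{MT}{2\pi}\Big)^{3/2},\tag{2}
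$$

which gives $T=T_*=0.178E_n$.

Near this point only the zero Matsubara modes have long correlation lengths. To leading order in the dilute limit, the other modes only shift the chemical potentials [12]. We write the static atom and dimer fields as $\sqrt{2MT}\,\psi_\sigma$ and $\sqrt{4MT}\,\phi$. With $\rho=|\psi_1|^2+|\psi_2|^2$, the action is

$$
\begin{aligned}
S=\int d^dr\,\Big\{&\sum_\sigma|\nabla\psi_\sigma|^2+|\nabla\phi|^2+r_a\rho+r_d|\phi|^2\\
&+g\big[i\phi^*(\psi_1\partial_z\psi_2-\psi_2\partial_z\psi_1)+{\rm c.c.}\big]+\mathcal U\Big\},\\
\mathcal U={}&\frac u2\big(|\psi_1|^4+|\psi_2|^4\big)+u_{12}|\psi_1\psi_2|^2+\frac v2|\phi|^4+w|\phi|^2\rho .
\end{aligned}\tag{3}
$$

In $d=3$, with $x\equiv g^2$, the couplings are

$$
(x,\ u,\ u_{12},\ w,\ v)=8\pi MT\,(6R,\ 2a,\ 2a_{12},\ 3a_{ad},\ 4a_{dd}).\tag{4}
$$

The detuning enters through $r_d-4r_a=4M(E_b-E_*)$, where $E_*(T)$ is a smooth Hartree shift.

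The terms of Eq. (3) that contain $\partial_z\psi_\sigma$ can be written as

$$
|\partial_z\psi_1+ig\phi\psi_2^*|^2+|\partial_z\psi_2-ig\phi\psi_1^*|^2-x|\phi|^2\rho .\tag{5}
$$

For constant real $\phi$, both squares vanish when $\psi_1=\psi_2^*\propto e^{-ig\phi z}$. This is the finite-momentum state of Ref. [7]. The action can therefore be bounded below only if

$$
u\ge0,\qquad v\ge0,\qquad u+u_{12}\ge0,\qquad w-x\ge-\sqrt{v(u+u_{12})/2}.\tag{6}
$$

The last condition fails when $\hat H_{\rm bg}=0$, which is the mean-field collapse discussed in Ref. [8]. We consider gases that are stable at this level.

## III. Renormalization group scheme

All five couplings in Eq. (4) are marginal at $d=4$, so we first work in $d=4-\epsilon$. The conversion term singles out the $z$ axis. We keep the atomic kinetic term isotropic by rescaling $z$, and write the dimer kinetic term as

$$
k_\perp^2+s^2k_z^2=k^2D,\qquad D=1-c^2+s^2c^2,\qquad c=k_z/k .
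$$

Initially $s=1$. The symmetry $\psi_1\leftrightarrow\psi_2$, $\phi\to-\phi$ forbids the only other cubic term with one derivative, $\phi^*\partial_z(\psi_1\psi_2)$.

We absorb a factor $1/8\pi^2$ into each coupling. The symbol $\delta$ denotes the one-loop change of a one-particle-irreducible vertex per unit of logarithmic length $\ell$. With $t=1+s$, the required averages over the unit sphere in four dimensions are

$$
\begin{aligned}
&\Big\langle\frac1D\Big\rangle=\frac2t,&&\Big\langle\frac{c^2}D\Big\rangle=\frac1{t^2},&&\Big\langle\frac{c^4}D\Big\rangle=\frac{t+2}{4t^3},\\
&\Big\langle\frac1{D^2}\Big\rangle=\frac1s,&&\Big\langle\frac{c^2}{D^2}\Big\rangle=\frac1{st^2},&&\Big\langle\frac{c^4}{D^2}\Big\rangle=\frac1{st^3}.
\end{aligned}\tag{7}
$$

The momentum-dependent self-energies are

$$
\Sigma_\psi({\bf p})=-x\int_{\bf k}\frac{(2p_z-k_z)^2}{({\bf k}-{\bf p})^2k^2D},\qquad
\Sigma_\phi({\bf p})=-x\int_{\bf k}\frac{(2k_z-p_z)^2}{({\bf k}-{\bf p})^2k^2}.
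$$

Expanding to second order in $\bf p$ gives the changes of the atomic stiffnesses $Z_z$, $Z_\perp$ and of the transverse dimer stiffness $Z_d$:

$$
\begin{aligned}
\delta Z_z&=-x\Big\langle\frac{4-9c^2+4c^4}{D}\Big\rangle=-\frac{2x(2t-1)^2}{t^3},\\
\delta Z_\perp&=\frac x3\Big\langle\frac{4c^4-c^2}{D}\Big\rangle=\frac{2x}{3t^3},\qquad \delta Z_d=\frac x3 .
\end{aligned}\tag{8}
$$

The dimer stiffness along $z$ receives no correction.

For the conversion vertex, number conservation excludes a triangle of three conversion vertices. The loop containing $u_{12}$ is odd in the relative momentum and vanishes. The loop containing $w$ is proportional to $\int_{\bf k}(2p_z-k_z)/[({\bf k}-{\bf p})^2k^2D]$ and gives $\delta g=-2gw\langle(1-c^2)/D\rangle$. Thus

$$
\delta x=-\alpha wx,\qquad \alpha=4(2t-1)/t^2 .\tag{9}
$$

The quartic corrections follow from the fluctuation determinant in a constant background. Introduce real fields $\chi\in\mathbb R^4$ and $A\in\mathbb R^2$, with $\chi^2=2\rho$ and $A^2=2|\phi|^2$. By Eq. (5) the conversion term is $(g/\sqrt2)\sum_jA_j\chi^TJ_j\partial_z\chi$. Here $J_1$ and $J_2$ are real, antisymmetric and anticommuting, with $J_j^2=-1$.

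Dividing the fluctuation matrix symmetrically by its kinetic part gives $1+X/k+Y/k^2$, where

$$
X=\frac{igc}{\sqrt2}\begin{pmatrix}2A\cdot J&B/\sqrt D\\-B^T/\sqrt D&0\end{pmatrix},\qquad
Y=\begin{pmatrix}H_\chi&w\chi A^T/\sqrt D\\ wA\chi^T/\sqrt D&H_A/D\end{pmatrix}.
$$

The matrices $H_\chi$ and $H_A$ are the diagonal blocks of the Hessian of $\mathcal U$, and $B=(J_1\chi,J_2\chi)$ obeys $B^TB=\chi^2$. The $k^{-4}$ term of $\frac12{\rm Tr}\ln$ is

$$
\delta\,\mathcal U=\Big\langle-\tfrac14{\rm Tr}\,Y^2+\tfrac12{\rm Tr}\,X^2Y-\tfrac18{\rm Tr}\,X^4\Big\rangle ,
$$

with

$$
\begin{aligned}
{\rm Tr}\,Y^2&={\rm tr}H_\chi^2+\frac{{\rm tr}H_A^2}{D^2}+\frac{2w^2A^2\chi^2}{D},\\
{\rm Tr}\,X^2Y&=\frac{xc^2}2\Big[4A^2{\rm tr}H_\chi+\frac{{\rm tr}\,B^TH_\chi B+4wA^2\chi^2}{D}+\frac{\chi^2{\rm tr}H_A}{D^2}\Big],\\
{\rm Tr}\,X^4&=x^2c^4\Big[16A^4+\frac{8A^2\chi^2}{D}+\frac{\chi^4}{D^2}\Big].
\end{aligned}
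$$

Collecting coefficients with Eq. (7), we find

$$
\begin{aligned}
\delta u&=-5u^2-u_{12}^2+2xu_{12}/t^2-Q,\\
\delta u_{12}&=-4uu_{12}-2u_{12}^2+x(4u-2u_{12})/t^2-Q,\\
\delta v&=-5v^2/s-2(w-x)^2,\\
\delta w&=-(2u+u_{12})(w-x)-\frac{2v}{s}\Big(w-\frac x{t^2}\Big)-\frac{4w^2}t+\frac{5xw}{t^2}-\frac{x^2(t+2)}{t^3},
\end{aligned}\tag{10}
$$

where

$$
Q=\Big\langle\frac{(w-xc^2)^2}{D^2}\Big\rangle=\frac{(w-x/t^2)^2}{s}+\frac{x^2}{t^4}.
$$

As a check, $w$ and $x$ enter $\delta v$ only through $w-x$. Equation (5) requires this, since a constant $\phi$ otherwise only shifts $k_z$.

We now restore the normalization of the kinetic terms. This multiplies the parameters by the following factors:

$$
\begin{aligned}
s^2&:\ Z_\perp Z_z^{-1}Z_d^{-1},& x&:\ Z_z^{-3/2}Z_\perp^{-1/2}Z_d^{-1},& u,u_{12}&:\ Z_z^{-1/2}Z_\perp^{-3/2},\\
v&:\ Z_z^{-1/2}Z_\perp^{1/2}Z_d^{-2},& w&:\ Z_z^{-1/2}Z_\perp^{-1/2}Z_d^{-1}.
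\end{aligned}
$$

Each coupling also grows at its canonical rate $\epsilon$. That rate cancels in the ratios

$$
U=u/x,\qquad U_{12}=u_{12}/x,\qquad V=v/(sx),\qquad W=w/x .
$$

Let a dot denote $d/d\tau$, where $d\tau=x\,d\ell$. Equations (8)–(10) give

$$
\begin{aligned}
2\dot s/s&=\beta_s\equiv\frac{-t^3+24t^2-24t+8}{3t^3},\\
\dot U&=(\alpha W-\beta_s)U-5U^2-(U_{12}-t^{-2})^2-(W-t^{-2})^2/s,\\
\dot V&=(\alpha W-\beta_v)V-5V^2-2(W-1)^2/s,\\
d\ln x/d\ell&=\epsilon-x\big(\alpha W+\tfrac12-\beta_v\big),
\end{aligned}\tag{11}
$$

with $\beta_v=3(2t-1)^2/t^3+1/6-1/(3t^3)$. For $\dot U_{12}$ and $\dot W$ we need only that they are quadratic polynomials in the four ratios, with coefficients continuous in $s$.

We now prove that no trajectory with $x>0$ remains in the region $U,V\ge0$. The argument uses three bounds.

1. The function $\beta_s$ has a single real zero, at $s_*\simeq21.97$, and is positive below it. Hence $1\le s\le s_*$ and $\beta_s\ge0$ along the flow.
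2. For $t\ge2$ we have $\beta_v-\alpha=(2t-1)(2t-3)/t^3+1/6-1/(3t^3)>0$.
3. The product $\alpha^2s=16s(1+2s)^2/(1+s)^4$ is largest at $s=(3+\sqrt{17})/4$, where it equals $9.91$. Hence $\alpha^2s<10$.

For $U,V\ge0$, the first two bounds allow us to complete the squares:

$$
\dot U+\dot V\le-5\Big(U-\frac{\alpha W}{10}\Big)^2-5\Big(V-\frac{\alpha(W-1)}{10}\Big)^2-(U_{12}-t^{-2})^2-\frac Fs ,
$$

$$
F=(W-t^{-2})^2+2(W-1)^2-\frac{\alpha^2s}{20}\big[W^2+(W-1)^2\big].
$$

The third bound gives

$$
F\ge2\Big(W-\frac34-\frac1{2t^2}\Big)^2+\frac38-\frac3{2t^2}+\frac1{2t^4}
\ge2\Big(W-\frac34-\frac1{2t^2}\Big)^2+\frac1{32},
$$

where the last step uses $t\ge2$. The four squares involve linearly independent combinations of the ratios, and $s$ lies in a compact interval. There is therefore a numerical constant $c_0>0$ such that

$$
\dot U+\dot V\le-c_0\big(1+U^2+U_{12}^2+V^2+W^2\big).\tag{12}
$$

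This excludes every fixed point with $x>0$ in the region (6), whether stable or not.

It also controls the exit from that region. As long as $U,V\ge0$, the $\tau$ integral of the bracket in Eq. (12) is at most $(U_0+V_0)/c_0$, where $U_0$ and $V_0$ are the initial values. Thus $\tau$ is bounded. The derivative of each ratio is bounded by a constant times the same bracket, so all four ratios stay bounded as well.

The last line of Eq. (11) then gives $x=x_0e^{\epsilon\ell+O(1)}$. Since $\tau=\int x\,d\ell$ is bounded, so is $x_0(e^{\epsilon\ell}-1)/\epsilon$. Consequently **every trajectory with $x>0$ leaves the stable region at finite $\ell$**. For fixed initial ratios, all couplings are still $O(x_0+\epsilon)$ at the exit, so the one-loop equations remain valid up to it. Such an exit is the standard criterion for a fluctuation-induced first-order transition [11, 13].

## IV. Dependence on the partial wave

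In three dimensions, a weak conversion term can be analysed without an $\epsilon$ expansion by the scaling argument of Ref. [14]. Without conversion there is a fixed point at which every field is an independent critical XY model.

The lowest XY scalars of charge 1, 0 and 2 have dimensions [15]

$$
\Delta_\phi=0.519088(22),\qquad\Delta_s=1.51136(22),\qquad\Delta_t=1.23629(11).
$$

The lowest charge-4 scalar has dimension $3.114(2)$, also quoted in Ref. [15]. Density couplings between different fields have eigenvalue $3-2\Delta_s=-0.023$, so this decoupled point is stable in a mixture without conversion [14].

The $p$-wave vertex contains three independent fields and one derivative, and is not a total derivative. Its eigenvalue is

$$
y_p=3-(3\Delta_\phi+1)=0.443 .\tag{13}
$$

If $a_{12}=a$, the atoms instead form an O(4) model. The vertex then couples $\phi$ to a conserved current of dimension 2, and $y_p=1-\Delta_\phi=0.481$. In both cases an arbitrarily narrow $p$-wave resonance destabilizes the decoupled point.

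For a single-component gas at an $m=0$ $d$-wave resonance, the vertex is

$$
\frac{g_d}2\sum k^2P_2(c)\,\phi^*_{\bf q}\psi_{\frac{\bf q}2+{\bf k}}\psi_{\frac{\bf q}2-{\bf k}}+{\rm c.c.},
$$

with $P_2$ the Legendre polynomial. It vanishes for atoms at rest, from which Ref. [5] inferred a pure atomic superfluid. However, splitting the $m$ levels reduces the rotation group to rotations about $z$, and the $s$-wave vertex $\phi^*\psi^2$ becomes allowed.

Fluctuations do generate this vertex. Take constant backgrounds $\psi$ and $\phi$, and keep only $u$ and $g_d$. Eliminating the dimer fluctuation changes the atomic kernel to $K=k^2(1-g_d^2|\psi|^2P_2^2/16)+O(u)$. The anomalous kernel is $u\psi^2+g_d\phi k^2P_2$, and it contributes $-\frac12\int_{\bf k}|u\psi^2+g_d\phi k^2P_2|^2/K^2$ to the potential.

The term of order $ug_d$ vanishes because $\langle P_2\rangle=0$. Since $\langle P_2^3\rangle=2/35$, the term of order $ug_d^3$ is

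$$
-\frac{ug_d^3}{280}\,|\psi|^2(\phi^*\psi^2+{\rm c.c.})\int_{\rm shell}\frac{d^3k}{(2\pi)^3k^2}.\tag{14}
$$

Contracting one pair $\psi^*\psi$ in the next momentum shell produces $\phi^*\psi^2$. Its coefficient is small, but it can vanish only through fine tuning, and its eigenvalue is

$$
y_{m=0}=3-\Delta_\phi-\Delta_t=1.245 .\tag{15}
$$

The decoupled point is thus unstable here too. An atomic condensate also induces a molecular one, just as at an $s$-wave resonance [16].

The result is different for even $l$ and $|m|\ge2$. We keep both dimer fields $\phi_{\pm m}$. A perturbation is a product of operators from the three XY sectors, with charges obeying $q+2q_++2q_-=0$. Its spatial angular momentum about $z$ must have magnitude $|m(q_+-q_-)|$.

Every XY operator other than the identity satisfies $\Delta-|L_z|\ge\Delta_\phi$. For scalar primaries this holds because $\Delta_\phi$ is the lowest dimension. For primaries of spin $j\ge1$ it follows from the unitarity bound $\Delta\ge j+1$. Derivatives cannot lower the difference. There are three cases.

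- If $q_+\ne q_-$, at least two sectors are involved. The total dimension is at least $|m|+2\Delta_\phi>3$.
- If $q_+=q_-\ne0$, all three sectors are involved and $|q|\ge4$. The atomic factor has dimension at least 2, so the total is again at least $2+2\Delta_\phi>3$.
- If all charges vanish, the operator is already allowed without conversion. Uniaxial stiffness terms only rescale $z$ within a sector and change no dimension.

All conversion terms are therefore irrelevant. A gas in the basin of this fixed point has a stable tetracritical point, where two XY lines cross and a fourth phase containing both condensates meets the other three.

## V. The equation of state

We return to the $p$-wave gas in $d=3$ and take the regime closest to Ref. [5], in which the atoms have weak background scattering. We set $a_{12}=a>0$, which preserves the pseudo-spin symmetry of that model. After the dilute limit has been taken, the small parameter is

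$$
\gamma=u/x=a/3R .
$$

Define $\kappa_0=x^2/u$. We measure momenta in units of $\kappa_0$, the uniform part of $\rho$ in units of $\kappa_0^2/x$, $r_d$ in units of $\kappa_0^2$, and $r_a$ in units of $x\kappa_0$. The ratios $W=w/x$ and $v/\kappa_0$ are fixed but otherwise restricted only by stability. The dimers may thus interact strongly on the scale $\kappa_0$, as Eq. (6) requires when $W<1$.

Write $\psi=(\sqrt\rho+\delta\psi_1,\ \delta\psi_2)$. In these units, the fluctuation terms of order one are the kinetic terms, $r_d$, $v$, the dimer mass $w\rho$, and the mixing $-g\sqrt\rho\,k_z(\phi^*_{\bf k}\delta\psi_{2,\bf k}+{\rm c.c.})$. The cubic vertices $g$ and $w\sqrt\rho$ are $O(\sqrt\gamma)$. The atomic masses and all remaining vertices are $O(\gamma)$ or smaller.

As $\gamma\to0$, the field $\delta\psi_1$ therefore decouples and $\delta\psi_2$ can be integrated out exactly. The grand potential per volume, in units of $T$, becomes

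$$
f(\rho)=r_a\rho+\frac u2\rho^2+f_d(\rho),\tag{16}
$$

where $f_d$ is the free-energy density of the dimer action

$$
S_d=\int_{\bf k}\big[k^2+r_d+\rho\,\tilde w\big]|\phi_{\bf k}|^2+\frac v2\int d^3r\,|\phi|^4,\qquad \tilde w=w-xc^2 .\tag{17}
$$

All three terms of Eq. (16) are of order $\kappa_0^3$.

Since $\rho$ enters $S_d$ linearly, $-f_d''$ is a variance. At $\rho=0$ the action is rotationally invariant, so the two parts of $\tilde w=(w-x/3)-x(c^2-1/3)$ are uncorrelated. Hence

$$
f''(0)=u-(w-x/3)^2C_0-x^2C_2 .\tag{18}
$$

Here $C_0\ge0$ and $C_2\ge0$ are the variances per volume of $\int_{\bf k}|\phi_{\bf k}|^2$ and $\int_{\bf k}(c^2-\frac13)|\phi_{\bf k}|^2$.

The second operator has the form of a dipolar interaction. It is nonlocal and has scaling dimension exactly $2\Delta_\phi$ [17]. In terms of the dimer correlation length $\xi$,

$$
C_2\propto\xi^{\,3-4\Delta_\phi}=\xi^{0.92}.
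$$

The amplitude is nonzero. The modes with $k$ below a small fixed multiple of $1/\xi$ are nearly Gaussian and have a variance of this order, which bounds $C_2$ from below by the Cauchy–Schwarz inequality.

Thus $f''(0)$ becomes negative at a finite value of $\xi\kappa_0$, and no choice of $w$ or $v$ prevents this. At a multi-critical point the dimers would be critical and $f'(0)$ would vanish. But $f(\rho)$ then lies below $f(0)$ at finite $\rho$, by an amount of order $\kappa_0^3$ that exceeds the neglected terms. **For $a\ll R$ the multi-critical point is pre-empted by a first-order transition, whatever the dimer interactions.**

## VI. Critical temperature and order of the condensation

The phase boundaries can be found explicitly when $a_{ad}$ and $a_{dd}$ are of order $R$. Then $v/\kappa_0=O(\gamma)$, so Eq. (17) is Gaussian. As $\gamma\to0$, Eq. (6) reduces to $W=a_{ad}/2R\ge1$, and we take $W>1$.

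For $r_d=\kappa^2\ge0$ we use $\int_{\bf k}\ln(k^2+r)=-r^{3/2}/6\pi$, absorbing the cutoff term linear in $\rho$ into $r_a$. This gives

$$
f(\rho)-f(0)=r_a\rho+\frac u2\rho^2-\frac1{6\pi}\int_0^1dc\,\big[(\kappa^2+\rho\tilde w)^{3/2}-\kappa^3\big],\tag{19}
$$

with relative corrections of order $\gamma$, up to logarithms. The second derivative,

$$
f''(\rho)=u-\frac1{8\pi}\int_0^1dc\,\frac{\tilde w^2}{\sqrt{\kappa^2+\rho\tilde w}},
$$

increases with $\rho$. Atomic condensation is therefore continuous exactly when $f''(0)\ge0$. Since $\int_0^1\tilde w^2dc=(w-x/3)^2+4x^2/45$, the continuous line ends at a tricritical point with

$$
\kappa_t=\frac{MT}{2a}\Big[(3a_{ad}-2R)^2+\frac{16}5R^2\Big].\tag{20}
$$

For $\kappa<\kappa_t$, the conditions $f(\rho)=f(0)$ and $f'(\rho)=0$ combine into $\int_0^\rho\rho'f''(\rho')\,d\rho'=0$. This equation has exactly one positive root, because $f''$ changes sign once and tends to $u>0$. The root defines a first-order line.

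At $\kappa=0$ the solution involves the integrals $I_j=\int_0^1(W-c^2)^{j/2}dc$:

$$
I_1=\frac{\sqrt{W-1}}2+\frac W2\arcsin\frac1{\sqrt W},\qquad
I_3=\frac{5W-2}8\sqrt{W-1}+\frac{3W^2}8\arcsin\frac1{\sqrt W}.
$$

Minimizing $[f(\rho)-f(0)]/\rho$ and setting the minimum to zero gives $\sqrt{\rho_e}=x^{3/2}I_3/6\pi u$ and $r_a=u\rho_e/2\equiv\kappa_e^2$. In physical units,

$$
\kappa_e=4\sqrt6\,I_3\,MT\,R^{3/2}a^{-1/2}.\tag{21}
$$

On the normal side of this point the dimers are critical, while the atoms have the finite correlation length $1/\kappa_e$. Integrating out the atoms changes $v$ by $-(w-x)^2/4\pi\kappa_e$, a relative amount $O(\sqrt\gamma)$. Molecular condensation therefore remains a continuous XY transition all the way to the first-order line.

On the condensed side the dimers have a mass term of at least $(w-x)\rho_e>0$, so that phase is a pure atomic superfluid. The three phases thus meet at a critical end point.

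To convert these results to fixed density, let $\kappa_a$ be the inverse atomic correlation length. In the normal phase

$$
n=n_c(T)-\frac{MT}\pi(\kappa_a+2\kappa)+O(MTx).
$$

The tricritical point has $(\kappa_a,\kappa)=(0,\kappa_t)$, and the end point has $(\kappa_e,0)$. Using $(MT_*)^2/n=0.235k_n$, we obtain

$$
\begin{aligned}
\frac{T_t}{T_*}-1&=0.050\,\frac{k_n}{a}\Big[(3a_{ad}-2R)^2+\frac{16}5R^2\Big],&E_b-E_*&=\frac{\kappa_t^2}{4M},\\
\frac{T_e}{T_*}-1&=0.49\,I_3\,k_nR\sqrt{R/a},&E_b-E_*&=-\frac{\kappa_e^2}{M}.
\end{aligned}\tag{22}
$$

Both temperature shifts are parametrically larger than the omitted terms of order $k_nR$. The tricritical point lies on the quasi-bound side of the shifted resonance, and the end point lies on the bound side.

If $a_{12}\ne a$ and both are small, Eq. (19) holds with $a$ replaced by $\min\{a,(a+a_{12})/2\}>0$. Fluctuations of the atoms themselves may then leave a much smaller discontinuity at $\kappa>\kappa_t$.

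The instability also occurs for degenerate $m$ levels with isotropic contact interactions. Only the dimer component along the projection of $\bf k$ onto the multiplet mixes with $\delta\psi_2$. The integral $\int_0^1\tilde w^2dc$ is then replaced by $2(w-x/3)^2+14x^2/45$ for the $m=\pm1$ doublet, and by $3(w-x/3)^2+2x^2/3$ for the triplet of Ref. [7]. Neither expression can vanish.

## VII. Particle populations at the transition

In the NSR picture the condensate grows from zero at $T_c$ and all populations are continuous. On the first-order line they jump.

The atomic condensate density is $n_0=2MT\rho$. The jump in the dimer density is $\Delta n_d=4MT\,\partial[f(\rho)-f(0)]/\partial r_d$. At the end point Eq. (19) gives

$$
n_0=\frac{24}\pi I_3^2\,\frac{(MT)^2R^3}{a^2},\qquad
\Delta n_d=-\frac{24}\pi I_1I_3\,\frac{(MT)^2R^2}{a}.\tag{23}
$$

The dimer population drops because the atomic condensate opens a dimer gap. The drop is smaller than $n_0$ by a factor of order $a/R$. The total density therefore jumps by $n_0$ at leading order, and a gas with a fixed particle number separates into two phases.

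The integral $I_3$ increases with $W$ from $I_3(1)=3\pi/16$. This gives a bound that does not involve the dimer scattering lengths:

$$
\frac{n_0}n=1.80\,I_3^2\,k_nR\Big(\frac Ra\Big)^2\ \ge\ 0.62\,k_nR\Big(\frac Ra\Big)^2 .\tag{24}
$$

The jump grows as $a$ decreases. Weakening the background scattering therefore moves the gas further from the continuous transition found when that scattering is neglected.

## VIII. Conclusion

For an $m=0$ $p$-wave resonance with $a\ll R$, the multi-critical point of Ref. [5] is absent in three dimensions. For dimer scattering lengths of order $R$, Eqs. (20)–(24) give the tricritical point, the critical end point and the population jumps that replace it. Near four dimensions, Eq. (12) excludes a continuous multi-critical point for all coupling ratios. At an $m=0$ $d$-wave resonance, fluctuations generate a relevant $s$-wave conversion term. For even $l$ and $|m|\ge2$, a tetracritical point is stable.

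The three-dimensional $p$-wave gas with $a\gtrsim R$ is not settled here. Its decoupled fixed point is unstable, and the $\epsilon$ expansion indicates a first-order transition. That expansion cannot exclude a strongly coupled fixed point at $\epsilon=1$, such as occurs in type-II superconductors [18].

Experimentally, the first-order line would appear as a step in the density profile of a trapped gas, provided that equilibrium is reached before losses set in.
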